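# A short entropy proof of large deviations for random networks with state-dependent interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabana and Touboul studied diffusions coupled through terms $J_{ij}b(X^i,X^j)$, with independent Gaussian $J_{ij}$ of variance $\sigma^2/N$. For short times they proved a large deviation upper bound, uniqueness of the minimiser of the rate function, and exponentially fast convergence of the empirical measure. We give a short proof of these results. Conditioning on an event turns its probability into a relative entropy, and the entropies involved can be compared using second moments alone. The proof works on every time interval and also gives the matching lower bound.

## 1. The theorem

### The model

Fix $T,\lambda,\sigma>0$, $\bar J\in\mathbb R$, and a compact subset $D$ of a Euclidean space. Let $f$ be Lipschitz, and let $b$ be bounded and Lipschitz. Consider

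$$
dX^i_t=\Big(f(r_i,t,X^i_t)+\sum_{j=1}^N J_{ij}\,b(X^i_t,X^j_t)\Big)dt+\lambda\,d\widetilde W^i_t,\qquad 1\le i\le N,\quad 0\le t\le T .
$$

The pairs $(X_0^i,r_i)\in\mathbb R\times D$ are i.i.d. with a fixed law, the $J_{ij}$ are i.i.d. $\mathcal N(\bar J/N,\sigma^2/N)$, and the $\widetilde W^i$ are independent Brownian motions. The three families are independent.

Let $\mathcal Z=C([0,T];\mathbb R)\times D$, with points $z=(x,r)$ and metric $\|x-x'\|_\infty+|r-r'|$. The space $\mathcal P(\mathcal Z)$ of probability measures carries the weak topology, metrised by

$$
d(\mu,\nu)=\sup\{|\mu(\varphi)-\nu(\varphi)|:\ |\varphi|\le1,\ \operatorname{Lip}\varphi\le1\}.
$$

Write $I(\cdot|\cdot)$ for relative entropy and $\hat\mu=\hat\mu_N=\frac1N\sum_i\delta_{z^i}$ for the empirical measure. Let $Q^N$ be the law of $(X^i,r_i)_{i\le N}$, and $Q^N_{\mathbf r,J}$ its conditional law given the environment $(\mathbf r,J)$.

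Let $P$ be the law of one pair $(X^i,r_i)$ when the interaction is removed. Under $P$,

$$
W_t(z)=\lambda^{-1}\Big(x_t-x_0-\int_0^tf(r,s,x_s)\,ds\Big)
$$

is a Brownian motion. Set

$$
h_t(z,z')=\frac\sigma\lambda\, b(x_t,x'_t),\qquad \kappa=\sup|h|,\qquad m=\frac{\bar J}{\sigma}.
$$

For $\mu\in\mathcal P(\mathcal Z)$, take an orthonormal basis $(e_k)$ of $L^2(\mu)$ and independent standard Gaussians $(\xi_k)$. With $h_t=h_t(z,\cdot)$, put

$$
G^\mu_t(z)=m\langle h_t,\mathbf 1\rangle_\mu+\sum_k\xi_k\langle h_t,e_k\rangle_\mu . \tag{1}
$$

For fixed $z$, this Gaussian process has mean $\frac{\bar J}{\lambda}\int b(x_t,x'_t)\,d\mu(z')$ and covariance $\frac{\sigma^2}{\lambda^2}\int b(x_s,x'_s)b(x_t,x'_t)\,d\mu(z')$. Define $Q_\mu$ by

$$
\frac{dQ_\mu}{dP}=\mathbb E_\xi\exp\Big(\int_0^TG_t^\mu\,dW_t-\frac12\int_0^T(G_t^\mu)^2\,dt\Big). \tag{2}
$$

Lemma 1 shows that $Q_\mu$ is a probability measure equivalent to $P$.

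**Theorem.** *Let $T>0$ be arbitrary, and put $H(\mu)=I(\mu|Q_\mu)$.*

**(a)** *For every $M$ there is a compact set $\mathcal K_M$ such that $Q^N(\hat\mu_N\notin\mathcal K_M)\le e^{-MN}$ for all $N$.*

**(b)** *$H$ is a good rate function. For every closed $F$ and open $O$,*

$$
\limsup_N\tfrac1N\log Q^N(\hat\mu_N\in F)\le-\inf_FH,\qquad
\liminf_N\tfrac1N\log Q^N(\hat\mu_N\in O)\ge-\inf_OH .
$$

*Moreover, $H(\mu)=I(\mu|P)-\int\log\frac{dQ_\mu}{dP}\,d\mu$ if $I(\mu|P)<\infty$, and $H(\mu)=\infty$ otherwise.*

**(c)** *$H$ vanishes at exactly one point $Q$. It is the unique solution of $Q=Q_Q$, and it is equivalent to $P$.*

**(d)** *For every $\epsilon>0$, $Q^N(d(\hat\mu_N,Q)\ge\epsilon)$ tends to $0$ exponentially fast. For every $k$, the law of any $k$ distinct particles under $Q^N$ converges weakly to $Q^{\otimes k}$.*

**(e)** *For almost every environment, the laws of $\hat\mu_N$ under $Q^N_{\mathbf r,J}$ are exponentially tight, satisfy the upper bound in (b) for all closed $F$ simultaneously, and converge to $\delta_Q$ exponentially fast. Also, $\hat\mu_N\to Q$ almost surely.*

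In (e), the systems for different $N$ may be coupled in any way.

### Previous results

Cabana and Touboul [CT2, Theorems 1–5 of the arXiv version] obtained this theorem, without the lower bound, under the condition

$$
2\sigma^2\|b\|_\infty^2T<\lambda^2 .
$$

The last formula in (b) is their definition of $H$. I know of no other proof for interactions depending on both states.

More is known when $b(x,y)$ depends only on $y$.

- The large deviation method is due to Ben Arous and Guionnet [BG], for bounded spins and $b(x,y)=y$.
- Convergence for all times is proved in [G] for spins and in [CT1] for sigmoidal interactions.
- Faugeras, MacLaurin and Tanré [FMT] prove a large deviation principle without a time restriction for Hopfield networks with correlated Gaussian weights.
- Arnese and Hu [AH] prove quantitative propagation of chaos for $b(x,y)=y$, using filtering and Malliavin calculus.
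- Touboul [T] proves averaged convergence for all times for $b(x,y)=S(y)$ and sub-Gaussian couplings.

### What is new

The main contribution is the proof. Removing the time restriction and obtaining the lower bound take no extra work.

The proof in [CT2] extends Varadhan's lemma to an unbounded, discontinuous functional. It needs exponential moments of Girsanov densities, which cause the time restriction. It also needs continuity estimates for that functional, a variational study of the minimisers, strong solutions of a non-Markovian equation, and a Wasserstein fixed point argument. Several of these steps are imported from [CT1].

None of these steps is used here. Two second-moment estimates, Lemmas 3 and 4, show that an event has comparable logarithmic costs under $Q^N$ and under $Q_\mu^{\otimes N}$, and almost equal costs if it forces $\hat\mu_N$ to be near $\mu$ (Proposition 5). Sanov's theorem then gives tightness, both bounds and goodness of $H$.

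Several ingredients are known. Local comparison with a frozen product measure is the strategy of [DG, BG]. The form $I(\mu|Q_\mu)$ of the rate is studied in [Fi]. The drift in Lemma 1 is the Kalman–Bucy filter, and versions of it appear in [BG, CT2, FMT, AH]. The use of entropies of conditioned laws goes back to Csiszár [C], and estimates in terms of the energy of a drift are in the spirit of [BDF]. The Pinsker–Gronwall uniqueness argument follows Lacker [La], and the passage to quenched bounds follows [BG].

## 2. Standard tools

Besides textbook stochastic calculus, including Itô's formula and isometry for Hilbert-valued integrals, we use the following facts.

**Large deviations.** Exponential tightness means the property in (a). It suffices to check it for large $N$, since each single law on a Polish space is tight.

Say that laws $S_N$ on $\mathcal Z^N$ have *local rate* $\ell\in[0,\infty]$ at $\mu$ if the $\liminf$ and $\limsup$ in $N$ of

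$$
-\tfrac1N\log S_N\big(d(\hat\mu_N,\mu)<\delta\big)
$$

both tend to $\ell$ as $\delta\downarrow0$.

- By Sanov's theorem, the laws of $\hat\mu_N$ under $\nu^{\otimes N}$ are exponentially tight, and the local rate at $\mu$ is $I(\mu|\nu)$ [DZ, Lemma 6.2.6, Theorems 6.2.10 and 4.1.18].
- Exponential tightness, together with a local rate $H(\mu)$ at every $\mu$, implies that $H$ is a good rate function and that both bounds in (b) hold [DZ, Theorem 4.1.11 and Lemma 1.2.18].

**Entropy and drift.** Work on $\mathcal Z^N$ with its canonical filtration $(\mathcal F_t)$, augmented under $P^{\otimes N}$. It is generated by the initial data $(x^i_0,r_i)_i$ and the Brownian motion $W=(W(z^i))_i$. For a continuous adapted $\mathbb R^N$-valued process $a$, write

$$
\mathcal E(a)=\exp\Big(\int_0^Ta_t\cdot dW_t-\frac12\int_0^T|a_t|^2dt\Big).
$$

For a law $R$ and a process $u$, write $\|u\|_R^2=\mathbb E_R\int_0^T|u_t|^2dt$.

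Every probability measure $R\ll P^{\otimes N}$ has a *drift* $\beta$. This is a predictable process, with $\int_0^T|\beta|^2<\infty$ $R$-a.s., such that $B=W-\int_0^\cdot\beta_s\,ds$ is an $R$-Brownian motion. If $S=\mathcal E(a)P^{\otimes N}$ is a probability measure, Föllmer's formula [Fö] states that

$$
I(R|S)=I_0(R)+\tfrac12\|\beta-a\|_R^2 , \tag{3}
$$

where $I_0(R)\ge0$ is the entropy of $R$ relative to $P^{\otimes N}$ on $\mathcal F_0$. The same formula holds on $\mathcal F_t$, with the time integral stopped at $t$.

We recall the reason. Represent the density process of $R$ as $Z=Z_0+\int\zeta\cdot dW$. It stays positive $R$-a.s., and Girsanov's theorem gives $\beta=\zeta/Z$. By Itô's formula, $R$-a.s.,

$$
\log\frac{dR}{dS}\Big|_{\mathcal F_t}=\log Z_0+\int_0^t(\beta-a)\cdot dB+\frac12\int_0^t|\beta-a|^2ds .
$$

If $\|\beta-a\|_R<\infty$, take expectations. Otherwise, stop when the last integral reaches $k$, use that restriction to a sub-$\sigma$-field decreases entropy, and let $k\to\infty$.

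Below, $C$ denotes constants depending only on $T,\lambda,\sigma,\bar J$ and $b$.

## 3. Averaging over the couplings

Let $\nu$ be either a deterministic element of $\mathcal P(\mathcal Z)$ or the empirical measure $\hat\mu$. In the second case, $L^2(\nu)$ means $\mathbb R^N$ with $\langle u,v\rangle_\nu=\frac1N\sum_ju_jv_j$, and a function $\varphi$ stands for the vector $(\varphi(z^j))_j$.

Fix a particle $i$. In both cases $h^i_t=h_t(z^i,\cdot)$ is a continuous adapted process, of norm at most $\kappa$, in a *deterministic* Hilbert space. In that space define

$$
U^i_t=m\mathbf 1+\int_0^th^i_s\,dW^i_s,\qquad
A^i_t=\int_0^th^i_s\otimes h^i_s\,ds,\qquad
a^{\nu,i}_t=\big\langle h^i_t,(1+A^i_t)^{-1}U^i_t\big\rangle_\nu .
$$

Put $a^\nu=(a^{\nu,i})_{i\le N}$. We drop the index $i$ when it is fixed. The operator $A_t$ is nonnegative and of trace class, so

$$
|a^{\nu,i}_t|\le\kappa\|U^i_t\|_\nu . \tag{4}
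$$

**Lemma 1.** *$Q_\mu$ is a probability measure, and*

$$
Q^N=\mathcal E(a^{\hat\mu})\,P^{\otimes N},\qquad Q_\mu^{\otimes N}=\mathcal E(a^\mu)\,P^{\otimes N}.
$$

*Proof.* Given $z$, the variables $G_t^\mu(z)$ are Gaussian with uniformly bounded means and variances. Hence $\sup_t\mathbb E_P\mathbb E_\xi\, e^{\epsilon (G_t^\mu)^2}<\infty$ for some $\epsilon>0$. By Jensen's inequality, Novikov's condition holds on every interval of length at most $2\epsilon$. So (2) has total mass one [KS, Corollary 3.5.14].

Write $J_{ij}=\bar J/N+\sigma\xi_{ij}/\sqrt N$. Then $\lambda^{-1}\sum_jJ_{ij}b(x^i_t,x^j_t)$ is exactly (1) in the space $L^2(\hat\mu)$, with basis $e_j=\sqrt N\,\mathbf 1_{\{j\}}$. Apply Girsanov's theorem for fixed $J$, and average over the independent rows of $J$. This shows that the density of $Q^N$, like that of $Q_\mu^{\otimes N}$, is a product over $i$ of factors of the form (2).

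We compute one factor. Let $M=U_T-m\mathbf 1$. By Itô's isometry, (1) can be integrated term by term, so $\int_0^T G\,dW^i=m\langle M,\mathbf 1\rangle+\sum_k\xi_k\langle M,e_k\rangle$. Now fix the paths and pass to an orthonormal eigenbasis of $A_T$. Let $\alpha_k$ be the eigenvalues, and let $M_k,m_k$ be the coordinates of $M,m\mathbf 1$. The exponent in (2) becomes $\sum_k(\eta_kM_k-\frac12\alpha_k\eta_k^2)$, with independent $\eta_k\sim\mathcal N(m_k,1)$, and

$$
\mathbb E\,e^{\eta_kM_k-\alpha_k\eta_k^2/2}=(1+\alpha_k)^{-1/2}\exp\Big(\frac{(M_k+m_k)^2}{2(1+\alpha_k)}-\frac{m_k^2}2\Big).
$$

These identities can be multiplied over all $k$, because the exponentials of the partial sums are bounded in $L^2$. Hence the factor equals $e^{\ell_T}$, where

$$
\ell_t=\tfrac12\langle U_t,\Sigma_tU_t\rangle-\tfrac12m^2-\tfrac12\log\det(1+A_t),\qquad \Sigma_t=(1+A_t)^{-1}.
$$

We have $\ell_0=0$, $\dot\Sigma_t=-\Sigma_th_t\otimes\Sigma_th_t$ and $\frac d{dt}\log\det(1+A_t)=\langle h_t,\Sigma_th_t\rangle$. In Itô's formula the determinant term cancels the second-order term, leaving

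$$
d\ell_t=a^{\nu,i}_t\,dW^i_t-\tfrac12(a^{\nu,i}_t)^2dt. \qquad\square
$$

For fixed $i$ and $t$, define on $[0,t]^2$ and $[0,t]$ respectively

$$
K^\nu(s,u)=\langle h_s,h_u\rangle_\nu,\qquad v^\nu(s)=\langle h_s,U_t\rangle_\nu .
$$

**Lemma 2.** *For any two measures $\nu,\nu'$ as above,*

$$
|a^{\nu,i}_t-a^{\nu',i}_t|\le C\Big(\|v^\nu-v^{\nu'}\|_\infty+\|K^\nu-K^{\nu'}\|_\infty\,\|U_t\|_{\nu'}\Big).
$$

*Proof.* Let $g^\nu(s)=\langle h_s,\Sigma_tU_t\rangle_\nu$. Then $g^\nu(t)=a_t^{\nu,i}$ and $\|g^\nu\|_\infty\le\kappa\|U_t\|_\nu$. Pairing the identity $(1+A_t)\Sigma_tU_t=U_t$ with $h_s$ gives $(1+K^\nu)g^\nu=v^\nu$, where $K^\nu$ acts as an integral operator on $[0,t]$. So $g=g^\nu-g^{\nu'}$ satisfies

$$
(1+K^\nu)g=w,\qquad w=v^\nu-v^{\nu'}-(K^\nu-K^{\nu'})g^{\nu'} .
$$

The operator $K^\nu$ is nonnegative, so $\|g\|_{L^2}\le\|w\|_{L^2}$. The identity $g=w-K^\nu g$ then gives $\|g\|_\infty\le(1+\kappa^2T)\|w\|_\infty$. $\square$

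## 4. Comparing the laws

Call $P^{\otimes N}$, $Q^N$ and the measures $Q_\mu^{\otimes N}$ the *model laws*. By Lemma 1 they are mutually equivalent, with drifts $0$, $a^{\hat\mu}$ and $a^\mu$.

In the next two lemmas, $R\ll P^{\otimes N}$ is a probability measure with drift $\beta$ and Brownian motion $B$. Both proofs consist of substituting $dW=dB+\beta\,dt$ in the definition of $U$.

**Lemma 3.** *For every $\nu$ and $t$, and any model laws $S,S'$,*

$$
\mathbb E_R\sum_i\|U^i_t\|_\nu^2\le C\big(N+\|\beta\|_R^2\big), \tag{5}
$$

$$
\|\beta\|_R^2\le C\big(N+I(R|S)\big), \tag{6}
$$

$$
N+I(R|S')\le C\big(N+I(R|S)\big). \tag{7}
$$

*Proof.* Put $Y_t=2\sum_i\|m\mathbf 1+\int_0^th_s^i\,dB_s^i\|_\nu^2$. Itô's isometry gives $\mathbb E_RY_t\le CN$, and Cauchy–Schwarz gives

$$
\sum_i\|U_t^i\|_\nu^2\le Y_t+2\kappa^2T\int_0^t|\beta_s|^2ds .
$$

This proves (5).

For $S=P^{\otimes N}$, (6) is immediate from (3). Otherwise $S$ has drift $a=a^\nu$ for some $\nu$. By (4) and the last display,

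$$
|\beta_t|^2\le2|\beta_t-a_t|^2+CY_t+C\int_0^t|\beta_s|^2ds .
$$

Gronwall's lemma, applied path by path, gives $\int_0^T|\beta|^2\le C\int_0^T(|\beta-a|^2+Y)$. Take expectations and use (3) to get (6).

Finally, let $a'$ be the drift of $S'$. By (3), (4) and (5),

$$
I(R|S')\le I_0(R)+\|\beta\|_R^2+\|a'\|_R^2\le I(R|S)+C\big(N+\|\beta\|_R^2\big).
$$

Now (7) follows from (6). $\square$

**Lemma 4.** *For each $\mu$ there is a function $\varepsilon_\mu(\delta)$, independent of $N$ and tending to $0$ as $\delta\downarrow0$, with the following property. If $d(\hat\mu,\mu)\le\delta\le1$ holds $R$-a.s., then*

$$
\|a^{\hat\mu}-a^\mu\|_R^2\le C\,\varepsilon_\mu(\delta)\,\big(N+\|\beta\|_R^2\big).
$$

*Proof.* Fix $i$ and $t$. The functions $h_s(z,\cdot)$ and $h_s(z,\cdot)h_u(z,\cdot)$ are bounded and Lipschitz, uniformly in $s,u,z$. Hence, $R$-a.s.,

$$
\sup_s\big|\langle h_s,\mathbf 1\rangle_{\hat\mu}-\langle h_s,\mathbf 1\rangle_\mu\big|+\|K^{\hat\mu}-K^\mu\|_\infty\le C\delta . \tag{8}
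$$

To apply Lemma 2 we also need to bound $v^{\hat\mu}-v^\mu$. We cannot move $h_s$ inside the stochastic integral defining $U_t$, because $K^\nu(s,u)$ is not $\mathcal F_u$-measurable for $u<s$. We can, however, move it inside a Riemann sum.

Fix $n\ge1$. Let $t_k=kt/n$ and $\Delta_k^i=B^i_{t_{k+1}}-B^i_{t_k}$ for $0\le k<n$. For $\nu\in\{\hat\mu,\mu\}$,

$$
v^\nu(s)=m\langle h_s,\mathbf 1\rangle_\nu+\int_0^tK^\nu(s,u)\beta^i_u\,du+\sum_kK^\nu(s,t_k)\Delta_k^i+\langle h_s,\rho^i\rangle_\nu ,
$$

where $\rho^i=\sum_k\int_{t_k}^{t_{k+1}}(h_u-h_{t_k})\,dB^i_u$ is an ordinary Itô integral in $L^2(\nu)$. Lemma 2 and (8) give

$$
|a^{\hat\mu,i}_t-a^{\mu,i}_t|\le C\delta\Big(1+\int_0^T|\beta_u^i|\,du+\sum_k|\Delta^i_k|+\|U^i_t\|_\mu\Big)+C\big(\|\rho^i\|_{\hat\mu}+\|\rho^i\|_\mu\big). \tag{9}
$$

To bound the last term, let

$$
\omega_n(z)=1\wedge\sup_{|s-u|\le T/n}|x_s-x_u| .
$$

This function is bounded by $1$ and is $2$-Lipschitz, so $\hat\mu(\omega_n)\le\mu(\omega_n)+2\delta$. For $u\in[t_k,t_{k+1}]$ we have $|h_u(z,z')-h_{t_k}(z,z')|^2\le C(\omega_n(z)+\omega_n(z'))$. By Itô's isometry,

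$$
\sum_i\mathbb E_R\|\rho^i\|_\nu^2\le CN\,\mathbb E_R\big[\hat\mu(\omega_n)+\nu(\omega_n)\big]\le CN\big(\mu(\omega_n)+\delta\big).
$$

Now square (9), sum over $i$, take expectations and integrate in $t$. Using (5), the bound $\mathbb E_R(\sum_k|\Delta_k^i|)^2\le nT$, and $\delta\le1$, we obtain

$$
\|a^{\hat\mu}-a^\mu\|_R^2\le C\big(n\delta+\mu(\omega_n)\big)\big(N+\|\beta\|_R^2\big).
$$

Take $\varepsilon_\mu(\delta)=\inf_n\big(n\delta+\mu(\omega_n)\big)$. It tends to $0$ with $\delta$, since $\mu(\omega_n)\to0$ by dominated convergence. $\square$

For a model law $S$ and an event $\Lambda\subset\mathcal Z^N$, define the *cost*

$$
c_S(\Lambda)=1-\tfrac1N\log S(\Lambda)\in[1,\infty].
$$

**Proposition 5.**

1. *For any model laws $S,S'$ and any event $\Lambda$, we have $c_{S'}(\Lambda)\le C\,c_S(\Lambda)$.*
2. *If $\{S,S'\}=\{Q^N,Q_\mu^{\otimes N}\}$, $0<\delta\le1$ and $\Lambda\subset\{d(\hat\mu,\mu)\le\delta\}$, then*
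$$
c_{S'}(\Lambda)\le\Big(1+C\sqrt{\varepsilon_\mu(\delta)}\Big)^2c_S(\Lambda).
$$

*Proof.* We may assume $S(\Lambda)>0$. Let $R=S(\cdot\,|\Lambda)$. Then

$$
I(R|S)=-\log S(\Lambda),\qquad I(R|S')=I\big(R\,\big|\,S'(\cdot\,|\Lambda)\big)-\log S'(\Lambda)\ge-\log S'(\Lambda).
$$

So part 1 follows from (7). For part 2, formula (3) and the triangle inequality give

$$
\sqrt{N+I(R|S')}\le\sqrt{N+I(R|S)}+\|a^{\hat\mu}-a^\mu\|_R .
$$

By Lemma 4 and (6), the last term is at most $C\sqrt{\varepsilon_\mu(\delta)}\,\sqrt{N+I(R|S)}$. $\square$

## 5. Proof of the theorem

**(a)** By Sanov's theorem, for every $L$ there is a compact set $\mathcal K$ such that the event $\{\hat\mu_N\notin\mathcal K\}$ has cost at least $L$ under $P^{\otimes N}$, for all $N$. By Proposition 5(1), its cost under $Q^N$ is at least $L/C$. Take $L=C(M+1)$.

**(b)** By Sanov's theorem, the laws $Q_\mu^{\otimes N}$ have local rate $I(\mu|Q_\mu)=H(\mu)$ at $\mu$. Apply Proposition 5(2), in both directions, to $\Lambda=\{d(\hat\mu_N,\mu)<\delta\}$. Letting $N\to\infty$ and then $\delta\downarrow0$ shows that the laws $Q^N$ have the same local rate at $\mu$, whether finite or infinite. Together with (a), this gives both bounds and the goodness of $H$.

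It remains to check the formula for $H$. If $\mu\not\ll P$, both $H(\mu)$ and $I(\mu|P)$ are infinite. Otherwise apply Lemma 3 with $N=1$ and $R=\mu$. By (7), $H(\mu)$ is finite exactly when $I(\mu|P)$ is. In that case $\|\beta\|_R$ and $\|a^\mu\|_R$ are finite, so

$$
\log\frac{dQ_\mu}{dP}=\int_0^Ta^\mu\,dB+\int_0^T\Big(a^\mu\beta-\frac12(a^\mu)^2\Big)dt
$$

is $\mu$-integrable. Integrate the identity $\log\frac{d\mu}{dQ_\mu}=\log\frac{d\mu}{dP}-\log\frac{dQ_\mu}{dP}$ against $\mu$.

**(c)** The upper bound for the whole space gives $\inf H=0$. The infimum is attained because $H$ is good. The zeros of $H$ are exactly the solutions of $\mu=Q_\mu$, and these are equivalent to $P$ by Lemma 1.

Let $\mu$ and $\nu$ be two solutions. Let $p_t,q_t$ be their densities with respect to $P$ on $\mathcal F_t$, and put $\theta_t=\int|p_t-q_t|\,dP\le2$. For fixed $t$, choose a probability measure $\pi$ with $|p_t-q_t|\,P=\theta_t\,\pi$.

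Take $N=1$. Choose a jointly measurable version of

$$
U_t(z,z')=m+\int_0^th_s(z,z')\,dW_s(z)
$$

that is $\mathcal F_t$-measurable in the parameter $z'$. It represents $U_t$ in each of $L^2(\mu)$, $L^2(\nu)$ and $L^2(\pi)$. The functions $h_s(z,\cdot)$ with $s\le t$ are also $\mathcal F_t$-measurable. Therefore

$$
\|K^\mu-K^\nu\|_\infty\le\kappa^2\theta_t,\qquad \|v^\mu-v^\nu\|_\infty\le\kappa\,\theta_t\,\|U_t\|_\pi .
$$

Let $R=\mu=Q_\mu$. Its drift is $\beta=a^\mu$, and $I_0(R)=0$. By (6) with $S=Q_\mu$, we have $\|\beta\|_R^2\le C$. Lemma 2 and (5) now give

$$
\mathbb E_\mu|a^\mu_t-a^\nu_t|^2\le C\theta_t^2\;\mathbb E_\mu\big[\|U_t\|_\pi^2+\|U_t\|_\nu^2\big]\le C\theta_t^2 .
$$

By Pinsker's inequality and (3),

$$
\theta_t^2\le2\,I\big(\mu|_{\mathcal F_t}\,\big|\,\nu|_{\mathcal F_t}\big)=\mathbb E_\mu\int_0^t|a_s^\mu-a_s^\nu|^2ds\le C\int_0^t\theta_s^2\,ds .
$$

Gronwall's lemma gives $\theta_T=0$, so $\mu=\nu$.

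**(d)** Since $H$ is good and vanishes only at $Q$, its infimum over the closed set $\{d(\cdot,Q)\ge\epsilon\}$ is positive. The upper bound gives exponential convergence. For exchangeable laws such as $Q^N$, convergence in probability of $\hat\mu_N$ to a constant $Q$ implies convergence of the $k$-particle marginals to $Q^{\otimes k}$ [S, Proposition 2.2].

**(e)** The mean of $Q^N_{\mathbf r,J}$ over the environment is $Q^N$. So for each Borel set $V\subset\mathcal P(\mathcal Z)$, Markov's inequality and the Borel–Cantelli lemma show that, almost surely,

$$
Q^N_{\mathbf r,J}(\hat\mu_N\in V)\le N^2\,Q^N(\hat\mu_N\in V)\quad\text{for all large }N. \tag{10}
$$

Outside one null set, (10) holds for all the sets $\mathcal K_M^c$ with $M\in\mathbb N$, and for all the closed sets

$$
F_{q,k}=\big\{\mu:\ d(\mu,\{H\le q\})\ge1/k\big\},\qquad q\in\mathbb Q_{\ge0},\quad k=1,2,\dots
$$

The first family gives exponential tightness.

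Let $F$ be closed, and let $q$ be rational with $0\le q<\inf_FH$. Then $F$ is disjoint from the compact set $\{H\le q\}$, so $F\subset F_{q,k}$ for some $k$. Since $H>q$ on $F_{q,k}$, (10) and (b) give

$$
\limsup_N\tfrac1N\log Q^N_{\mathbf r,J}(\hat\mu_N\in F)\le-q .
$$

Letting $q\uparrow\inf_FH$ proves the upper bound, which is trivial when $\inf_FH=0$. Exponential convergence follows as in (d). The probabilities of $\{d(\hat\mu_N,Q)\ge\epsilon\}$ are therefore summable, and Borel–Cantelli gives $\hat\mu_N\to Q$ almost surely. $\blacksquare$
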